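\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill\rule{2.5mm}{2.5mm}\medskip}
\newcommand{\term}[1]{{\itshape\bfseries #1}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hexagonal circle patterns and conformal maps:\\
A Riemann mapping theorem for patterns\\ with the multi-ratio property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete Riemann mapping theorem is proved for the integrable hexagonal circle patterns of Bobenko, Hoffmann and Suris, in which the six intersection points on every circle have multi-ratio $-1$. Each lattice polygon without chords, with three marked boundary vertices, carries exactly one such pattern that fills an equilateral triangle and whose boundary circles meet at the angle $\pi/3$. These patterns are uniformly quasiconformal, with no assumption on the shape of the polygon. For every simply connected domain they converge to the Riemann mapping with all derivatives. Further, all continuous limits of non-degenerate patterns with multi-ratio $-1$ are determined. In general they are not conformal, and their distortion is governed by a nonlinear elliptic equation.
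\end{abstract}

\section{Introduction}

Circle packings are regarded as discrete conformal maps because of three theorems. A piece of the regular hexagonal packing can be repacked into a standard domain in an essentially unique way. The resulting maps converge to the Riemann mapping, as conjectured by Thurston and proved by Rodin and Sullivan \cite{RS}. Finally, the distortion at combinatorial distance $d$ from the boundary is $O(1/d)$ \cite{H}, and all derivatives converge \cite{HS}. There are convergence theorems also for circle patterns with prescribed intersection angles \cite{S}, \cite{B1}, and for the conformal equivalence of triangulations \cite{L}, \cite{BPS}, see \cite{GLW}, \cite{LSW}, \cite{B2}. In all these theorems there is one unknown per vertex, and it obeys a maximum principle.

The theory of integrable systems suggests other definitions of a discrete conformal map, in which no angles are prescribed. On the square grid one asks all cross-ratios to be $-1$ \cite{BP}. On the honeycomb lattice, Bobenko, Hoffmann and Suris \cite{BHS} introduced the circle patterns with {\it multi-ratio} $-1$. They found a Lax representation, a B\"acklund transformation, and analogs of $z^\alpha$ and $\log z$. M\"obius invariants of this kind have recently reappeared as dimer weights \cite{AM}.

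Much less is known about the approximation properties of the integrable definitions. For the cross-ratio equation one has convergence for analytic Cauchy data \cite{M}, and one can pass to the large subclass of Schramm's patterns, which have fixed angles. The hexagonal patterns admit no such reduction, since those with constant angles form a finite-dimensional family \cite{BH}. They fit into the theory of cyclic polyhedral surfaces of Bobenko, Sechelmann and Springborn \cite{BSS}. Its variational principle gives uniqueness for boundary value problems, but neither existence nor estimates. To our knowledge, it has remained open whether the patterns of \cite{BHS} approximate conformal maps.

In the present paper we prove all three theorems mentioned above for these patterns (Theorems \ref{exist}, \ref{estimates} and \ref{converge}). No regularity of the domain is required. As in \cite{GLW}, \cite{LSW}, the standard domain is an equilateral triangle. We also describe all continuous limits of non-degenerate patterns (Theorem \ref{limits}). The intersection angles turn out to be the slopes of a height function, which in the limit solves a nonlinear elliptic equation. The limit map is conformal only if this function is constant.

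Thus the multi-ratio condition does not force conformality locally, and the rigidity argument of \cite{RS} is not available. Moreover, the equations form a system, for which we know no maximum principle. Our main task is to bound the potential of this system by an absolute constant. Near the boundary, where the system is far from linear, we use concavity of the hyperbolic volume together with Hardy's inequality. Far from the boundary we show that the potential is almost harmonic.

Several tools are borrowed. The volume functional goes back to Rivin \cite{R}, and to \cite{BSS} for cyclic polygons. The interior estimate follows the blow-up scheme of partial regularity theory \cite{E}, \cite{AG}. The weights are in the spirit of Agmon \cite{Ag}, and Hardy's inequality for simply connected domains is due to Ancona \cite{An}. Standard facts on quasiconformal and quasiregular maps can be found in \cite{AIM}.

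The boundary value problem and the main results are formulated in Sect.~\ref{Spat}. Sect.~\ref{Svar} contains the variational description, and Sect.~\ref{Sex} the proof of existence. The estimates are derived in Sect.~\ref{Sint}, \ref{Sbd}, and the continuous limits are studied in Sect.~\ref{Slim}. Two computations are postponed to the Appendix.

\section{Hexagonal circle patterns}\label{Spat}

Let $\omega=\exp(2\pi i/3)$ and $a_j=\omega^j$ for $j=1,2,3$. We denote the vertices of the triangular lattice $\Lambda={\mathbb Z}+{\mathbb Z}\omega$ by $x,y$, its oriented edges by $xy$, and its elementary triangles by $t$. A triangle is often identified with its barycenter. The barycenters form the honeycomb lattice, whose hexagons are centered at the points of $\Lambda$. A \term{lattice polygon} is a union of elementary triangles homeomorphic to a closed disk.

\begin{definition}
A \term{hexagonal circle pattern} on a lattice polygon $P$ assigns to every vertex $x$ a circle with center $f(x)$ and radius $r(x)$, and to every triangle $t$ a point $z(t)$ lying on the circles of its three vertices. We extend $f$ affinely to the triangles. It is required that $f$ be an orientation preserving local homeomorphism in the interior of $P$, and that $z(t)$ lie in the interior of $f(t)$.

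The pattern has $MR=-1$ if, for each inner vertex, the consecutive points $z_1,\ldots,z_6$ on its circle satisfy
\begin{equation}\label{MR}
\frac{(z_1-z_2)(z_3-z_4)(z_5-z_6)}{(z_2-z_3)(z_4-z_5)(z_6-z_1)}=-1 .
\end{equation}
\end{definition}

For an edge $xy$ of a triangle $t$, let $\ph(xy)$ be the angle at $f(x)$ between $f(y)$ and $z(t)$. It is half of the arc which the circle of $y$ cuts out of the circle of $x$, so it does not depend on $t$. The \term{intersection angle} of the two circles is
\[
\theta(xy)=\ph(xy)+\ph(yx).
\]
In the regular pattern, $\ph=\pi/6$ and $\theta=\pi/3$.

\begin{definition}
A \term{marked polygon} is a lattice polygon $P$ with three marked boundary vertices and without chords, a chord being an inner edge with both ends on $\partial P$. Fix an equilateral triangle $\triangle$, and match its corners with the marked vertices in the same cyclic order. A \term{Riemann pattern} is a pattern on $P$ with $MR=-1$ such that
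\begin{itemize}
\item $f$ maps $P$ homeomorphically onto $\triangle$, and the marked vertices to the corners;
\item $\theta=\pi/3$ on the boundary edges of $P$.
\end{itemize}
\end{definition}

So the boundary circles are orthogonal to the sides of $\triangle$. Nothing is prescribed about the intersection angles on inner edges.

\begin{theorem}\label{exist}
Every marked polygon carries exactly one Riemann pattern.
\end{theorem}

Set $d(p)=1+{\rm dist}(p,\partial P)$ for $p\in P$. The symbol $\nabla$ stands for a difference with respect to a shift by one of the vectors $\pm a_j$, and $\nabla^k$ for a product of $k$ such differences. Unless stated otherwise, $C$ and $c$ are positive absolute constants, which may change from line to line.

\begin{theorem}\label{estimates}
There are absolute constants $c,C_0,C_1,\ldots$ such that every Riemann pattern satisfies
\[
\ph\ge c,\qquad |\nabla^k(\ph-\pi/6)(xy)|\le C_k\,d(x)^{-k-1}\quad(k\ge0),
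\]
wherever the differences are defined. In particular, $f$ is $K$-quasiconformal with an absolute constant $K$.
\end{theorem}

Now let $D\ne{\mathbb C}$ be a simply connected plane domain, and $g$ a conformal map of $D$ onto the interior of $\triangle$. Let $P_n$ be marked polygons in the lattices $\eps_n\Lambda$, where $\eps_n\to0$. Let $g_n:P_n\to\triangle$ be the conformal maps taking the marked vertices to the corners. We say that the $P_n$ \term{approximate} $(D,g)$ if $g_n^{-1}\to g^{-1}$ locally uniformly. This is Carath\'eodory convergence with three marked prime ends. For a Jordan domain it holds whenever the boundary curves converge uniformly, together with the marked points.

\begin{theorem}\label{converge}
Let the $P_n$ approximate $(D,g)$, and let $f_n$, $r_n$ be the centers and the radii of their Riemann patterns. Then $\sup_{P_n}|f_n-g_n|\to0$. Uniformly on compact subsets of $D$, we have $f_n\to g$ and $\sqrt3\,r_n/\eps_n\to|g'|$, and the difference quotients of $f_n$ of every order converge to the corresponding derivatives of $g$.
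\end{theorem}

\section{A variational principle}\label{Svar}

\subsection{Equations for the angles}

Put $\sigma(xy)=1$ if $y-x\in\{a_1,a_2,a_3\}$, and $\sigma(xy)=-1$ otherwise. This sign alternates around a vertex, and it is constant along the oriented boundary of a triangle. Let $m(xy)\in\{1,2\}$ be the number of triangles of $P$ containing $xy$. A sum over $xy\subset t$ runs over all six oriented edges of $t$. We write
\[
L=L(\ph)=\log(2\sin\ph).
\]

\begin{lemma}\label{angles}
Patterns on $P$ with $MR=-1$, up to similarity, correspond bijectively to positive functions $\ph$ such that, for all triangles $t$ and all inner vertices $x$,
\begin{align}
\sum_{xy\subset t}\ph(xy)&=\pi, & \sum_y\ph(xy)&=\pi, \label{lin}\\
\sum_{xy\subset t}\sigma(xy)L(xy)&=0, & \sum_y\sigma(xy)L(xy)&=0. \label{nonlin}
\end{align}
Riemann patterns are singled out by the conditions
\begin{equation}\label{bc}
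\ph(xy)+\ph(yx)=\frac\pi3\quad(xy\subset\partial P),\qquad
\sum_y m(xy)\ph(xy)=\Theta(x)\quad(x\in\partial P),
\end{equation}
where $\Theta=\pi/3$ at the marked vertices and $\Theta=\pi$ at the other ones.
\end{lemma}
{\bf Proof.} The equations (\ref{lin}) give the angle sums in $f(t)$ and around $f(x)$. The first equation in (\ref{nonlin}) is the solvability condition for the law of sines,
\begin{equation}\label{radii}
\log r(y)-\log r(x)=L(xy)-L(yx).
\end{equation}
The multi-ratio of six cyclically ordered points on a circle is negative, and its modulus is the alternating product of the chords $2r(x)\sin\ph(xy)$. Hence the second equation in (\ref{nonlin}) is equivalent to (\ref{MR}).

Conversely, given $\ph$, define $r$ by (\ref{radii}). For each edge of $t$ take the triangle with the sides $r(x),r(y)$ enclosing the angle $\pi-\theta(xy)$. These three angles sum to $2\pi$, so the three triangles fit together around a point $z(t)$ and form $f(t)$. By (\ref{lin}), the triangles $f(t)$ are glued to a flat disk, which we develop into the plane. Under (\ref{bc}) the boundary goes once around an equilateral triangle, and then $f$ is a homeomorphism by the argument principle. \qed

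{\bf Remark.} In \cite{BHS} only the circular order of the six points is required. If this order is counterclockwise on all circles, we get the same patterns. Indeed, define $\ph$ as the half-arcs. The angles of the three inscribed hexagons at $z(t)$ sum to $3\pi-\sum_{xy\subset t}\ph(xy)$. This is a positive multiple of $2\pi$, which gives (\ref{lin}).

\subsection{The potential}

We call the vertices and the triangles of $P$ its \term{nodes}. For a function $F$ on the nodes set
\[
\cD F(xy)=\sigma(xy)\Big(F(x)+\frac2{m(xy)}\sum_{t\supset xy}F(t)\Big).
\]

\begin{lemma}\label{potential}
The solutions of the homogeneous versions of (\ref{lin}), (\ref{bc}) are exactly the functions $\cD F$, where $F$ vanishes at the boundary vertices. If only the homogeneous version of (\ref{lin}) is imposed, then every $\cD F$ is a solution, and every solution has this form on the inner edges.
\end{lemma}
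{\bf Proof.} The direct statements follow from the properties of $\sigma$ and from
\begin{equation}\label{height}
\cD F(xy)+\cD F(yx)=\sigma(xy)\big(F(x)-F(y)\big).
\end{equation}
Conversely, let $\psi$ be a solution of the first problem. The one-form $\sigma(xy)(\psi(xy)+\psi(yx))$ is closed and vanishes on $\partial P$. So (\ref{height}) defines $F$ on the vertices, with zero boundary values. After subtracting the corresponding $\cD F$, we may assume $\psi(xy)=-\psi(yx)$. Then the flow $m\psi$ has no divergence. Hence there is a function $\alpha$ on the triangles, equal to zero outside $P$, such that
\begin{equation}\label{stream}
m(xy)\psi(xy)=\alpha(\mbox{left of }xy)-\alpha(\mbox{right of }xy).
\end{equation}
Take $F(t)=\pm\alpha(t)/2$, the sign being that of $\sigma$ on the counterclockwise boundary of $t$. The same argument, without the boundary values, proves the last statement. \qed

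Away from the boundary the nodes form a finer triangular lattice, with edge length $1/\sqrt3$. It consists of three translates of $\Lambda$, which we call \term{classes}. An oriented edge $xy$ with adjacent triangles $t,t'$ corresponds to the small triangle $T=(x,t,t')$, and $\cD F$ is, up to sign, the sum of $F$ over the vertices of $T$. The equations (\ref{nonlin}) take the form
\[
\cD^*L(p):=\sum_{T\ni p}\sigma(T)L(T)=0\qquad\mbox{for all nodes }p.
\]
The symmetry between the classes reflects the fact, found in \cite{BHS}, that the patterns come in triples.

Two properties of $\cD$ will be used repeatedly. First, $\cD F$ does not change if we add to $F$ three constants with zero sum, one on each class. Second, every value of $\nabla F$ is, up to sign, the sum of the values of $\cD F$ on two adjacent small triangles, as in (\ref{height}).

\subsection{Concavity}

Consider the hyperbolic volume functional
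\[
V(\ph)=-\sum_t\sum_{xy\subset t}\int_0^{\ph(xy)}\log(2\sin s)\,ds .
\]
Its derivative in the direction $\cD F$ is $-\sum_t\sum_{xy\subset t}L\,\cD F$. By Lemma \ref{potential}, the equations (\ref{nonlin}) say exactly that $\ph$ is a critical point of $V$ under the constraints (\ref{lin}), (\ref{bc}).

For two positive $6$-tuples $\ph,\psi$, each with sum $\pi$, define the \term{energy}
\[
E(\ph,\psi)=\sum_{i=1}^6(\ph_i-\psi_i)\big(L(\ph_i)-L(\psi_i)\big).
\]
For functions on oriented edges this gives a number $E(t)$ for every triangle.

\begin{lemma}\label{concave}
$V$ is strictly concave on the positive solutions of (\ref{lin}). If all $\psi_i,\psi_i'\ge\kappa>0$ and $E=E(\ph,\psi)$, then, with $C$ depending only on $\kappa$,
\begin{itemize}
\item[{\rm a)}] $|\ph-\psi|^2\le CE$;
\item[{\rm b)}] there is a number $b$ such that $|L(\ph_i)-L(\psi_i)-(\ph_i-\psi_i)\cot\psi_i-b|\le CE$ for all $i$; in particular, the oscillation of $L(\ph_i)-L(\psi_i)$ is at most $C(\sqrt E+E)$;
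\item[{\rm c)}] $E(\ph,\psi')\le C(E+|\psi-\psi'|^2)$.
\end{itemize}
\end{lemma}
{\bf Proof.} We claim that the form $\sum\zeta_i^2\cot\ph_i$ is positive definite on $\sum\zeta_i=0$. This is clear if all the angles are acute. If $\ph_1\ge\pi/2$, it follows from
\[
\sum_{i>1}\zeta_i^2\cot\ph_i\ge\frac{\zeta_1^2}{\sum_{i>1}\tan\ph_i},\qquad
\frac1{\sum_{i>1}\tan\ph_i}>\cot(\pi-\ph_1).
\]
This proves the concavity. The energy is the integral of this form along the segment from $\psi$ to $\ph$. On the first half of the segment the form is uniformly positive, whence a).

If $|\ph-\psi|\le\kappa/2$, then b) follows from a) and Taylor's formula. Otherwise $E\ge c$, and it suffices to bound the oscillation of $L_i=L(\ph_i)$ by $C(1+E)$. Let $L_*=\max L_i$. We have $\ph_i(L_*-L_i)\le C$, because an obtuse angle has the largest sine, and $\ph\log\sin\ph$ is bounded for $\ph\le\pi/2$. Therefore
\[
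E\ge\sum(\psi_i-\ph_i)(L_*-L_i)-C\ge\kappa\,(L_*-\min L_i)-C .
\]
Finally, c) follows from a), b) and the boundedness of the angles. \qed

\section{Existence and uniqueness}\label{Sex}

Let $P$ be a marked polygon, and $g:P\to\triangle$ the conformal map taking the marked vertices to the corners. We first solve the linear constraints with uniform bounds.

\begin{lemma}\label{reference}
There is a solution $\ph^0$ of (\ref{lin}), (\ref{bc}) with
\[
\ph^0\ge\pi/108,\qquad |\ph^0-\pi/6|\le C/d .
\]
In the region $d\ge C$ we have $\ph^0=\pi/6+\cD F^0$, where $F^0(x)=0$ and $F^0(t)=\pm\frac12\arg g'(t)$.
\end{lemma}
{\bf Proof.} We look for $\ph^0=\pi/6+\psi$ with $\psi$ as in (\ref{stream}), but now the outer side of a boundary edge $e$ carries the value $\alpha(e)=\arg g'|_e$. Here a continuous branch of $\arg g'$ is fixed; it is constant on each open boundary edge. Orient $\partial P$ counterclockwise. If $e$ and $e'$ are the incoming and the outgoing edges at a boundary vertex $x$ with $k$ triangles, then
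\begin{equation}\label{jump}
\alpha(e')-\alpha(e)=k\pi/3-\Theta(x).
\end{equation}
So (\ref{lin}) and (\ref{bc}) hold for any values of $\alpha$ on the triangles.

Let $\Gamma$ be the graph which joins adjacent triangles by edges of length $1$, and each boundary edge to its triangle by an edge of length $1/2$. The bound $\ph^0\ge\pi/108$ holds if $\alpha$ has Lipschitz constant $\ell=\frac{17}{18}\cdot\frac\pi3$ on $\Gamma$.

{\bf Step 1. The boundary values are $\ell$-Lipschitz.} Take a shortest path from $e$ to $e'\ne e$, passing through $n$ triangles. Each of them has one side which is not crossed. Let $p$ of these sides lie to the right of the path and $q$ to the left, so $p+q=n$. The path meets $\partial P$ orthogonally, and it turns by $(p-q)\pi/3$ in total. By the theorem on turning tangents, the boundary arc from $e$ to $e'$ turns by $\pi+(p-q)\pi/3$. If this arc contains $\nu$ marked vertices, then (\ref{jump}) gives
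\[
\alpha(e')-\alpha(e)=\frac\pi3\,J,\qquad J=2\nu-3-p+q .
\]
We have $\nu\le p+1$. This is trivial for $p\ge2$. For $p\le1$, the sides on the right form a walk of length $p$ from the head of $e$ to the tail of $e'$. As there are no chords, the arc has only $p+1$ vertices. In the same way $3-\nu\le q+1$. These two inequalities mean that $|J|\le n-1$.

Further, a shortest path cannot turn six times in succession in the same direction. So $p,q\ge\lfloor n/6\rfloor$, and $|J|\le 2n/3+5$. Using the first bound for $n\le18$ and the second one for $n\ge18$, we get $|J|\le17n/18$.

{\bf Step 2. Extension.} By Step 1, the boundary values have an $\ell$-Lipschitz extension $\alpha_1$ to $\Gamma$. Put $\alpha_2(t)=\arg g'(t)$. By Koebe's distortion theorem, $|g''/g'|\le4/{\rm dist}(\cdot,\partial P)$. Hence $\alpha_2$ changes by at most $C/d$ between adjacent triangles. If $t$ has a boundary edge $e$, then $g|_t$ extends by reflection in $e$ to a univalent map of a rhombus, so that $|\alpha_2(t)-\alpha(e)|\le C$. It follows that $|\alpha_1-\alpha_2|\le Cd$.

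Choose $d_0$ so that $\alpha_2$ changes by at most $1/2$ between adjacent triangles with $d\ge d_0$. Choose $d_1$ so that $\chi=\frac12\max(d_1-d,0)$ exceeds $|\alpha_1-\alpha_2|$ for $d\le d_0+1$. Both $d_0$ and $d_1$ are absolute constants. Let $\alpha$ be the middle one of the three numbers $\alpha_2-\chi$, $\alpha_1$, $\alpha_2+\chi$. Then $\alpha=\alpha_1$ for $d\le d_0+1$. For $d\ge d_0$ all three functions change by at most $\ell$ between neighbors, and hence so does $\alpha$. Finally, $\alpha=\alpha_2$ for $d\ge d_1$. \qed

{\bf Proof of Theorem \ref{exist}.} By Lemmas \ref{angles} and \ref{concave}, there is at most one Riemann pattern. Let $\ph$ maximize $V$ on the compact set of non-negative solutions of (\ref{lin}), (\ref{bc}). We have to show that $\ph>0$. As $s\to0^+$,
\[
\frac d{ds}V\big(\ph+s(\ph^0-\ph)\big)=\log\frac1s\;\sum_t\sum_{\substack{xy\subset t\\ \ph(xy)\in\{0,\pi\}}}(\ph^0-\ph)(xy)+O(1).
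\]
Call $t$ flat if one of its six angles is $\pi$, so that the other five vanish. A flat triangle contributes zero to the double sum. Any other triangle with a vanishing angle contributes a positive amount. By maximality, every triangle with a vanishing angle is therefore flat.

A flat triangle has a vanishing angle on each of its edges, so all its neighbors are flat. Thus, if $\ph$ vanishes somewhere, all triangles are flat. This contradicts the condition $\theta=\pi/3$ on the boundary. \qed

\section{Interior estimates}\label{Sint}

In this section a \term{solution} is a positive function satisfying (\ref{lin}), (\ref{nonlin}) on a disk of the lattice. The $B_\rho$ are concentric disks, and $\Delta$ is the six-neighbor Laplacian of $\Lambda$, acting on each class separately.

\begin{lemma}\label{cacc}
Let $\rho\ge10$.
\begin{itemize}
\item[{\rm a)}] Let $\ph$ and $\psi\ge\kappa$ be solutions on $B_{2\rho}$, with $\ph-\psi=\cD F$ and $E=E(\ph,\psi)$. Then, with $C$ depending only on $\kappa$,
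\[
\sum_{B_\rho}E\le\frac C{\rho^2}\sum_{B_{2\rho}}F^2+\frac C\rho\Big(1+\max_{B_{2\rho}}|F|\Big)\sum_{B_{2\rho}}E .
\]
\item[{\rm b)}] If $\cD^*(a\,\cD F+b)=0$ on $B_{2\rho}$, where $a,b$ are functions and $c\le a\le C$, then
\[
\sum_{B_\rho}(\cD F)^2\le C\sum_{B_{2\rho}}\big(F^2/\rho^2+b^2\big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{laplace}
If $\cD^*(\cD F+N)=0$ on the disk of radius $10$ about a node $p$, then $|\Delta F(p)|\le C\max\big(|\nabla^2\cD F|+|\nabla N|\big)$, the maximum being taken over this disk.
\end{lemma}
{\bf Proofs} of both lemmas are given in the Appendix. \qed

The next statement passes from small mean energy to pointwise bounds. It assumes no lower bound for the angles.

\begin{proposition}\label{small}
There is $\delta_0>0$ with the following property. If $\ph$ is a solution on $B_R$, $R\ge2$, and $\cE=R^{-2}\sum_{B_R}E(\ph,\pi/6)\le\delta_0$, then $|\ph-\pi/6|^2\le C\cE$ on the central triangle.
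\end{proposition}
{\bf Proof.} We compare $\ph$ with periodic solutions. Let $X=(X_0,X_1,X_2)$ be small vectors in the plane with zero sum. Put $F_X(p)=X_i\cdot p+k$ on the $i$-th class. Then $\psi_X=\pi/6+\cD F_X$ is $\Lambda$-periodic, and (\ref{nonlin}) reduces to a single equation. By the implicit function theorem it determines $k$ as a smooth function of $X$. Write
\[
\cE(R,X)=R^{-2}\sum_{B_R}E(\ph,\psi_X).
\]
We claim that there are absolute constants $\vartheta,\delta,R_0$ such that, whenever $R\ge R_0$ and $|X|^2,\cE(R,X)\le\delta$, one can find $X'$ with
\begin{equation}\label{decay}
|X'-X|^2\le C\cE(R,X),\qquad \cE(\vartheta R,X')\le\tfrac12\cE(R,X).
\end{equation}
Starting from $X=0$, we can then iterate (\ref{decay}) until the radius drops below $R_0$. The increments of $X$ are dominated by a geometric series, and Lemma \ref{concave}a) gives the proposition.

Fix a small $\vartheta$, to be specified below. It suffices to verify (\ref{decay}) along a subsequence of any sequence with $R\to\infty$, $X\to0$ and $0<\cE=\cE(R,X)\to0$. Write $\ph-\psi_X=\cD F$. Interpolate the rescaled functions
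\[
\zeta\mapsto\frac{F(R\zeta)}{R\sqrt{\cE}}
\]
piecewise linearly on each class, and normalize two of them to have mean zero on $B_{3/4}$. By Lemma \ref{concave}a) and Poincar\'e's inequality, all three are bounded in $H^1(B_{3/4})$ by an absolute constant, and their sum tends to zero in $L^2$. Along a subsequence they converge in $L^2$ to functions $v_0,v_1,v_2$ with zero sum.

These functions are harmonic. Indeed, the numbers $b=b(t)$ of Lemma \ref{concave}b) drop out of the equation $\cD^*(L(\ph)-L(\psi_X))=0$, since $\cD^*$ annihilates the function $xy\mapsto\sum_{t\supset xy}b(t)$. As $\cot\psi_X\to\sqrt3$, we obtain $\cD^*(\cD F+N)=0$, where the mean value of $|N|$ is $O(\cE+|X|\sqrt{\cE})=o(\sqrt{\cE})$. Convolve this equation over $\Lambda$ with a fixed smooth kernel dilated by $R$. By Lemma \ref{laplace}, the Laplacian of the smoothed $F$ is $O(\sqrt{\cE}R^{-2})+o(\sqrt{\cE}R^{-1})$. After rescaling, this tends to zero.

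Put $X_i'=X_i+\sqrt{\cE}\,{\rm grad}\,v_i(0)$ and
\[
F'=F-(F_{X'}-F_X)-R\sqrt{\cE}\,v_i(0)\qquad\mbox{on the $i$-th class}.
\]
Then $\ph-\psi_{X'}=\cD F'$. The rescaled $F'$ converges in $L^2$ to the difference between $v_i$ and its linear Taylor polynomial, which is at most $C|\zeta|^2$. Hence
\[
\sum_{B_{2\vartheta R}}F'^2\le(C\vartheta^6+o(1))\,\cE R^4 .
\]
Since the angles are bounded, so is $\nabla F'$. Together with the last estimate, this gives $\max|F'|=o(R)$ on $B_{2\vartheta R}$. Also $\cE(R,X')\le C\cE$ by Lemma \ref{concave}c). Now Lemma \ref{cacc}a) yields $\cE(\vartheta R,X')\le(C\vartheta^2+o(1))\cE$, where $C$ does not depend on $\vartheta$. It remains to take $C\vartheta^2<1/4$. \qed

\section{Estimates up to the boundary and convergence}\label{Sbd}

Let $\ph$ be the Riemann pattern of a marked polygon $P$. By Lemma \ref{potential},
\[
\ph=\ph^0+\cD U,\qquad U=0\ \mbox{ at the boundary vertices}.
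\]
The following statement is the core of the paper.

\begin{proposition}\label{bounded}
$|U|\le C$.
\end{proposition}

We prove it with the help of three lemmas. Set $M=\max(1,\max|U|)$ and $E=E(\ph,\ph^0)$. The nodes \term{near} $t$ are $t$ itself, its vertices, and the adjacent triangles. Let $u(t)$ be the maximum of $|U|$ over these nodes, and let $\xi(t)=\max_{xy\subset t}|\cD U(xy)|$. Thus $\xi\le\pi$ and $\xi^2\le CE$.

Up to errors $O(\xi(t))$, the function $U$ takes one value on the vertices of $t$, and one value on the adjacent triangles. If $t$ has a boundary edge $xy$, then $U(x)=0$ and $\cD U(xy)=\pm2U(t)$. Consequently,
\begin{equation}\label{grad}
\begin{array}{ll}
|u(t)-u(t')|\le C(\xi(t)+\xi(t')) & \mbox{for adjacent }t,t',\\[1mm]
u(t)\le C\xi(t) & \mbox{if $t$ has a boundary edge}.
\end{array}
\end{equation}
In particular, $u$ is Lipschitz and $u\le Cd$.

\subsection{A weighted energy inequality}

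\begin{lemma}\label{weighted}
There is $c_0>0$ with the following property. Let $\eta$ be a positive function on the nodes, with $|\log\eta(p)-\log\eta(t)|\le\beta(t)\le1$ for all $p$ near $t$. If $\beta u\le c_0$, then
\begin{equation}\label{W}
\sum_t\eta\Big(E+\frac{u^2}{d^2}\Big)\le C\sum_t\eta\Big(\frac1{d^2}+\beta^2u^2\Big).
\end{equation}
\end{lemma}
{\bf Proof.} The derivative of $V$ at $\ph$ in the direction $\cD(\eta U)$ vanishes. On the edges of $t$ write $\cD(\eta U)=\eta(t)\cD U+\cR$. The six values of $\cR$ have zero sum, and $|\cR|\le C\eta\beta u$. With $L^0=L(\ph^0)$ we get
\[
\sum_t\eta E=-\sum_t\sum_{xy\subset t}\Big(L^0\,\cD(\eta U)+(L-L^0)\cR\Big).
\]
We have $|L^0|\le C/d$ by Lemma \ref{reference}. So Lemma \ref{concave} gives
\[
\sum_t\eta E\le C\sum_t\eta\Big(\frac{\sqrt E+\beta u}d+\beta u\,(\sqrt E+E)\Big).
\]
For small $c_0$ the terms with $E$ can be absorbed on the left, which bounds $\sum\eta E$ as required.

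For the other term we use Ancona's inequality \cite{An}: in a simply connected plane domain $P\neq{\mathbb C}$, every $v\in H_0^1(P)$ satisfies
\[
\int\frac{v^2}{{\rm dist}(\cdot,\partial P)^2}\le16\int|{\rm grad}\,v|^2 .
\]
Given a function $w$ on the triangles, let $v$ be piecewise linear, equal to zero at the boundary vertices, and equal at each inner vertex to the value of $w$ on one of the incident triangles. This gives
\[
\sum_t\frac{w^2}{d^2}\le C\sum_{t\sim t'}(w(t)-w(t'))^2+C{\sum}'w(t)^2,
\]
where the last sum runs over the triangles with a boundary edge. Taking $w=\sqrt\eta\,u$ and using (\ref{grad}), we find $\sum\eta u^2/d^2\le C\sum\eta(E+\beta^2u^2)$. \qed

We apply this lemma to the weight
\[
\eta(p)=\min\Big(\frac{d(p)}R,\frac R{d(p)}\Big)^{\gamma}\exp\Big(-\frac{|p-p_0|}S\Big),\qquad
\beta=C\Big(\frac\gamma d+\frac1S\Big).
\]
Since $u\le Cd$ and $u\le M$, its hypotheses hold if $\gamma$ is small and $S\ge CM$. Where $d\le\gamma S$, we have $\beta^2u^2\le C\gamma^2u^2/d^2$. We fix the absolute constant $\gamma\in(0,1)$ so small that this part of the right-hand side of (\ref{W}) is absorbed on the left. Where $d>\gamma S$, we have $\beta^2u^2\le CM^2/S^2$, and the first factor of $\eta$ is at most $C(R/S)^\gamma$. Everywhere, the first factor divided by $d^2$ is at most $R^{-\gamma}$. The sum of the second factor over the whole lattice is at most $CS^2$. Therefore
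\begin{equation}\label{WW}
\sum_t\eta\Big(E+\frac{u^2}{d^2}\Big)\le C\Big(S^2R^{-\gamma}+M^2(R/S)^\gamma\Big)\qquad(S\ge CM).
\end{equation}

\subsection{The bound for the potential}

\begin{lemma}\label{shallow}
For every $A\ge1$ there is $M_0(A)$ such that, if $M\ge M_0(A)$, then $|U(p)|\le M/2$ at all nodes with $d(p)\le AM$.
\end{lemma}
{\bf Proof.} Suppose that $|U(p_0)|>M/2$ and $d(p_0)\le AM$. By (\ref{grad}), $d(p_0)\ge cM$, and $u\ge M/4$ on a disk of radius $cM$ about $p_0$. On this disk $d/M$ is bounded from above and from below in terms of $A$. Take $R=M$ and $S=BM$ in (\ref{WW}). We obtain
\[
c(A)M^2\le CM^2\big(B^2M^{-\gamma}+B^{-\gamma}\big).
\]
This is false if first $B$ and then $M$ is sufficiently large. \qed

\begin{lemma}\label{deep}
There is an absolute constant $A_0$ with the following property. Let $p$ be a node with $R=d(p)\ge A_0M$, and put $\mu=M/R$. Then $|\ph-\pi/6|\le C\mu$ on the disk $B_{R/20}$ about $p$. If $p'$ is the point where the simple random walk on the class of $p$, started at $p$, leaves $B_{R/50}$, then
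\begin{equation}\label{mean}
|U(p)-{\mathbb E}\,U(p')|\le CM\mu^{1/3}.
\end{equation}
\end{lemma}
{\bf Proof.} Take $p_0=p$ and $S=R$ in (\ref{WW}). By Lemma \ref{concave}c), the mean value of $E(\ph,\pi/6)$ on $B_{R/2}$ is at most $C(R^{-\gamma}+\mu^2)\le CA_0^{-\gamma}$. For large $A_0$, Proposition \ref{small} gives $|\ph-\pi/6|\le\pi/12$ on $B_{R/4}$.

On this disk $\ph=\pi/6+\cD F$ with $F=F^0+U$, and $L=a\,\cD F$ with $c\le a\le C$. By Koebe's theorem, the oscillation of $\arg g'$ on the disk is bounded. So, after subtracting constants with zero sum, $|F|\le CM$. Lemma \ref{cacc}b) now bounds the mean energy on $B_{R/8}$ by $C\mu^2$. A second application of Proposition \ref{small} proves the first statement.

It follows that $|\nabla F|\le C\mu$ on $B_{R/20}$, and that $\cD^*(\cD F+N)=0$ with $N=L/\sqrt3-\cD F=O(\mu^2)$. Let $\bar F$ be the convolution of $F$ over $\Lambda$ with a smooth probability kernel of radius $\rho=R\mu^{1/3}$. By Lemma \ref{laplace}, on $B_{R/40}$ we have
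\[
|F-\bar F|\le C\mu\rho,\qquad|\Delta\bar F|\le C(\mu\rho^{-2}+\mu^2\rho^{-1}).
\]
Since $\arg g'$ is harmonic with gradient $O(1/R)$, we also have $|\Delta F^0|\le CR^{-3}$. The expected exit time of the walk is $O(R^2)$. Hence the left-hand side of (\ref{mean}) is at most
\[
C\big(\mu\rho+R^2\mu\rho^{-2}+R^2\mu^2\rho^{-1}+R^{-1}\big)\le CM\mu^{1/3}.
\]
\qed

{\bf Proof of Proposition \ref{bounded}.} Fix $A\ge A_0$, and suppose that $M>\max(1,M_0(A))$. Start the random walk at a node $p_0$ with $|U(p_0)|=M$. Let $p_{i+1}$ be the point where it next leaves the disk of radius $d(p_i)/50$ about $p_i$. Stop at the first index $\tau$ with $d(p_\tau)<AM$. By Lemmas \ref{shallow} and \ref{deep},
\begin{equation}\label{walk}
M\le\frac M2+CM\;{\mathbb E}\sum_{i<\tau}\Big(\frac M{d(p_i)}\Big)^{1/3}.
\end{equation}

For $\rho\ge AM$, the expected number of indices $i<\tau$ with $\rho\le d(p_i)<2\rho$ is bounded. Indeed, let the walk be at a point with $\rho/2\le d\le3\rho$. The curve $\partial P$ is connected, passes within distance $3\rho$ of this point, and has diameter at least $c\rho$. With probability at least $c$, during the next $\rho^2$ steps the walk makes a loop of radius comparable to $\rho$ that surrounds the nearest boundary point but not all of $\partial P$. It then crosses $\partial P$. So the expected time spent in the region $\rho/2\le d\le3\rho$ before stopping is at most $C\rho^2$. On the other hand, each of the indices in question accounts for an expected time at least $c\rho^2$ in this region.

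Summing over $\rho=2^jAM$, we turn (\ref{walk}) into $M\le M/2+CA^{-1/3}M$. This is a contradiction if $A$ is a sufficiently large absolute constant. \qed

\subsection{Proofs of the main theorems}

{\bf Proof of Theorem \ref{estimates}.} Proposition \ref{bounded} and Lemma \ref{deep} give $|\ph-\pi/6|\le C/d$.

Next, apply Lemma \ref{weighted} with $\eta=\exp(-|p-p_0|/S)$, where $S$ is a large absolute constant. This gives $E\le C$ on every triangle. By Lemma \ref{concave}b), the oscillation of $L$ on each triangle is bounded. A triangle with $d\le C$ is joined to a boundary edge by a chain of boundedly many adjacent triangles. On that edge one of the two angles lies in $[\pi/6,\pi/3]$. Hence $L\ge-C$ for $d\le C$, and $\ph\ge c$ everywhere. In particular, the angles of the triangles $f(t)$ are bounded from below, and $f$ is $K$-quasiconformal.

It remains to treat the higher differences at a point where $R=d$ is large. Write $\phi=\ph-\pi/6=\cD F$. We show by induction that, on disks of radii $c_kR$,
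\begin{equation}\label{Hk}
\|\nabla^k\phi\|_{\ell^2}\le C_kR^{-k}.
\end{equation}
The case $k=0$ is known. For $k\ge1$, the Leibniz rule gives $\nabla^kL=a\,\cD(\nabla^kF)+b$, with $c\le a\le C$. Here $b$ is a sum of products of shifted differences of $\phi$, with bounded coefficients; the orders of the factors lie between $1$ and $k-1$ and add up to $k$. The $\ell^2$-norm is submultiplicative, so $\|b\|_{\ell^2}\le C_kR^{-k}$. Also $\|\nabla^kF\|_{\ell^2}\le C\|\nabla^{k-1}\phi\|_{\ell^2}$. Now Lemma \ref{cacc}b) proves (\ref{Hk}). Finally, the discrete Sobolev inequality
\[
\max|v|\le C_k\sum_{j=0}^2R^{j-1}\|\nabla^jv\|_{\ell^2},
\]
applied to $v=\nabla^k\phi$, gives the pointwise bounds. \qed

{\bf Proof of Theorem \ref{converge}.} The maps $f_n\circ g_n^{-1}$ are $K$-quasiconformal homeomorphisms of $\triangle$ fixing its corners. Such maps form a compact family in the uniform topology. By Theorem \ref{estimates}, their complex dilatations are $O(\eps_n)$ on compact subsets of the interior. So every limit is conformal, and therefore is the identity. Thus $\sup|f_n-g_n|\to0$. By Carath\'eodory's theorem $g_n\to g$, and hence $f_n\to g$, locally uniformly.

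Consider the difference quotient $q(x)=(f_n(x+\eps_na_j)-f_n(x))/\eps_n$. The logarithm of the ratio of its values at two neighboring vertices is a smooth function of finitely many nearby angles, and it vanishes for the regular pattern. By Theorem \ref{estimates}, the difference quotients of $\log q$ of every positive order are locally bounded. Since the area of $\triangle$ is finite, $|q|$ is locally bounded as well. So all difference quotients of $f_n$ are locally bounded, and by the Arzel\`a--Ascoli theorem they converge to the derivatives of $g$. The statement about the radii follows from $\ph\to\pi/6$. \qed

\section{Other continuous limits}\label{Slim}

We now drop the boundary conditions and ask which maps can be approximated by patterns with $MR=-1$. Let $\partial_j$ denote the derivative along $a_j$, so that $\partial_1+\partial_2+\partial_3=0$.

\begin{definition}
An orientation preserving local diffeomorphism $f$ of a simply connected domain $D$ into ${\mathbb C}$ is \term{admissible} if there is a smooth real function $h$ on $D$ such that the angles $\theta_j=\pi/3+\partial_jh$ are positive and satisfy
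\begin{gather}
\sum_{j=1}^3\partial_j\log\sin\frac{\theta_j}2=0,\label{shape}\\
|\partial_1f|:|\partial_2f|:|\partial_3f|=\cos\frac{\theta_1}2:\cos\frac{\theta_2}2:\cos\frac{\theta_3}2 .\label{beltrami}
\end{gather}
\end{definition}

Equation (\ref{shape}) is elliptic, and (\ref{beltrami}) is a Beltrami equation. It says that the differential of $f$ takes an elementary triangle to one with the angles $(\pi-\theta_j)/2$. Conformal maps correspond to constant $h$.

\begin{theorem}\label{limits}
\begin{itemize}
\item[{\rm a)}] Consider patterns with $MR=-1$ on polygons in $\eps\Lambda$, $\eps\to0$, which eventually cover every compact subset of $D$. Suppose that on compact subsets the angles $\ph$ are uniformly bounded from below and the maps $f_\eps$ converge uniformly to a non-constant map $f$. Then $f$ is admissible, and the intersection angles on the edges parallel to $a_j$ converge to $\theta_j$ in $L^2_{\rm loc}$.
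\item[{\rm b)}] Conversely, on compact subsets of $D$, every admissible map is a uniform limit of patterns with $MR=-1$ whose angles are bounded from below.
\end{itemize}
\end{theorem}
{\bf Proof.} In this proof the constants depend on the data and on the compact set.

a) Write $\ph=\pi/6+\cD F$. A translate of $\ph$ by one lattice step is a solution which differs from $\ph$ by $\cD(\nabla F)$. Both $\nabla F$ and the energy of this pair are bounded. Applying Lemma \ref{cacc}a) twice, with $\rho$ of order $1/\eps$, we get $\sum|\nabla\ph|^2\le C$ on compact sets. So the six functions $\ph_{\pm j}(x)=\ph(x,x\pm\eps a_j)$ are locally bounded in $H^1$. Along a subsequence they converge in $L^2_{\rm loc}$ and almost everywhere.

The $f_\eps$ are local homeomorphisms with locally bounded distortion. Hence $f$ is locally quasiregular, and it is a local homeomorphism by Hurwitz's theorem. By (\ref{radii}), the functions $\eps\log r$ are locally uniformly Lipschitz. They tend to zero. Indeed, a negative upper bound on a disk would make $f$ constant there, and a positive lower bound would contradict the local $H^1$-bound for bounded quasiregular maps.

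Thus $\nabla\log r\to0$ weakly, and by (\ref{radii}) also in $L^2_{\rm loc}$. So the limits of $\ph_j$ and $\ph_{-j}$ have equal sines. Their sum is less than $\pi$, so they are equal; call them $\theta_j/2$. By (\ref{height}), $\theta_j=\pi/3+\partial_jh$, where $h$ is the limit of $-\eps F$ on the vertices.

With $L_j=L(\ph_j)$, the multi-ratio equation and (\ref{radii}) give
\[
\sum_j\big(L_j(x)-L_j(x-\eps a_j)\big)=\sum_j\big(\log r(x-\eps a_j)-\log r(x)\big).
\]
Since $\sum a_j=0$, the right-hand side is a combination of differences of $\nabla\log r$. Dividing by $\eps$ and passing to the limit, we obtain (\ref{shape}) in the weak sense. This is a scalar equation in divergence form, locally uniformly elliptic along $h$, so $h$ is smooth.

The complex dilatations of $f_\eps$ converge almost everywhere to the one defined by (\ref{beltrami}). Hence $f$ satisfies this equation and is a local diffeomorphism. Since $f$ determines the $\theta_j$, the whole sequence converges.

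b) We work on a simply connected domain with compact closure in $D$, shrinking it slightly when necessary. Let $\partial_j^\perp$ be the derivative along $ia_j/\sqrt3$. Three functions $Y_j$ can be written as $Y_j=k+\partial_j^\perp\alpha$, with some functions $k,\alpha$, if and only if $\sum\partial_jY_j=0$. In particular, (\ref{shape}) gives
\[
\log\Big(2\sin\frac{\theta_j}2\Big)=b+\partial_j^\perp v
\]
for some smooth $b,v$. Put $H_j=\frac18\big((\partial_j^\perp)^2-\partial_j^2\big)h$, and let $\lambda$ be any smooth solution of the linear elliptic equation
\begin{equation}\label{lambda}
\sum_j\partial_j\Big(\tan\frac{\theta_j}2\;\partial_j\lambda\Big)=2\sum_j\partial_jH_j .
\end{equation}
Then there are $k,\alpha$ with
\[
k+\partial_j^\perp\alpha+H_j=\tfrac12\tan(\theta_j/2)\,\partial_j\lambda=:\delta_j .
\]

Denote by $t_+$ the triangles lying to the left of the edges $xy$ with $y=x+\eps a_j$, and by $t_-$ those to the right. Define two functions on the nodes:
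\begin{align*}
F(x)&=-h/\eps+\eps k, & F(t_\pm)&=h/(2\eps)\pm\alpha,\\
G(x)&=-\lambda, & G(t_\pm)&=\pm v/\eps+(b+\lambda)/2 .
\end{align*}
Put $\ph^*=\pi/6+\cD F$ and $L^*=\sigma\,\cD G$. Then $\ph^*$ satisfies (\ref{lin}), and $\cD^*L^*=0$. Expanding at the midpoint of such an edge, we find, with the upper sign for $xy$ and the lower sign for $yx$,
\[
\ph^*=\frac{\theta_j}2\pm\eps\delta_j+O(\eps^2),\qquad
L^*=\log\Big(2\sin\frac{\theta_j}2\Big)\pm\frac\eps2\,\partial_j\lambda+O(\eps^2).
\]
So $L(\ph^*)-L^*=O(\eps^2)$, and the $\ell^2$-norm of this difference is $O(\eps)$.

Consider $V(\ph^*+\cD U)$ for $U$ supported on the nodes in our domain. On a fixed small ball $\|\cD U\|_{\ell^2}\le c$ this function is uniformly concave in $\cD U$, and its gradient at the origin is $O(\eps)$. Hence it has a critical point with $\|\cD U\|_{\ell^2}=O(\eps)$. This gives a pattern with $MR=-1$ and with $\ph=\theta_j/2+O(\eps)$.

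Since $L^*(xy)-L^*(yx)=\lambda(y)-\lambda(x)$, summation of (\ref{radii}) along paths of $O(1/\eps)$ edges shows that, after scaling, $r=\eps e^\lambda(1+O(\sqrt\eps))$. The ratios of neighboring parallel edges of $f_\eps$ are $1+O(\eps)$. Therefore, after suitable translations, a subsequence of $f_\eps$ converges, with its first derivatives, to a map $f_\lambda$ with
\[
|\partial_jf_\lambda|=2e^\lambda\cos(\theta_j/2).
\]
In particular, the metric defined by these lengths is flat.

It remains to see that the given $f$ arises in this way. By the cotangent formula, the left-hand side of (\ref{lambda}) is a multiple of the Laplacian of the conformal structure (\ref{beltrami}). Equation (\ref{lambda}) has at least one solution, and the corresponding metric is flat. The logarithmic scale factors of two flat metrics in one conformal class differ by a harmonic function. So the function $\lambda$ defined by $|\partial_jf|=2e^\lambda\cos(\theta_j/2)$ solves (\ref{lambda}) as well. For this $\lambda$, the map $f_\lambda$ coincides with $f$ up to a Euclidean motion. \qed

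\section{Conclusions}

Hexagonal circle patterns with multi-ratio $-1$ have the same basic analytic properties as hexagonal circle packings: a uniquely solvable mapping problem, a ring lemma, the $O(1/d)$ estimate, and $C^\infty$ convergence to the Riemann mapping. The mechanism is different, however. The intersection angles form a second field, and they tend to $\pi/3$ only because of the boundary condition.

We have not treated the mapping problem with general boundary angles. Theorem \ref{limits} suggests that its solutions converge to a solution of the Beltrami equation (\ref{beltrami}), with $h$ solving the Dirichlet problem for (\ref{shape}). The behavior of the patterns in regions where some $\theta_j$ vanishes is also left open.

\appendix
\section{Appendix: Proofs of two statements of Sect.~\ref{Sint}}

{\bf Proof of Lemma \ref{cacc}.} Let $0\le\chi\le1$ be equal to $1$ on $B_\rho$ and to $0$ outside $B_{3\rho/2}$, with Lipschitz constant $2/\rho$. Let $F_t$ be the maximum of $|F|$ over $t$, its vertices and the adjacent triangles. On the edges of $t$,
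\[
\cD(\chi^2F)=\chi(t)^2\,\cD F+\cR,\qquad|\cR|\le C\big(\chi(t)\rho^{-1}+\rho^{-2}\big)F_t,
\]
and the six values of $\cR$ have zero sum.

a) Pair $\cD(\chi^2F)$ with $L(\ph)-L(\psi)$. The result is zero by (\ref{nonlin}), so Lemma \ref{concave}b) gives
\[
\sum\chi^2E\le C\sum\big(\chi\rho^{-1}+\rho^{-2}\big)F_t\,(\sqrt E+E).
\]
The term $\chi\rho^{-1}F_t\sqrt E$ is handled by the Cauchy--Schwarz inequality and absorption. The term $\rho^{-2}F_t\sqrt E$ is at most $\rho^{-2}(F_t^2+E)$. The terms with $F_tE$ already have the required form.

b) Pair $\cD(\chi^2F)$ with $a\,\cD F+b$. This gives
\[
\sum\chi^2(\cD F)^2\le C\sum\Big(\chi^2|b|\,|\cD F|+|\cR|\big(|\cD F|+|b|\big)\Big).
\]
Now use the Cauchy--Schwarz inequality and the bound $|\cD F|\le3F_t$. \qed

{\bf Proof of Lemma \ref{laplace}.} Denote the maximum by $\tau$, and write $\approx$ for equality up to $O(\tau)$ on the disk of radius $3$ about $p$. The third differences of $F$ are bounded by the second differences of $\cD F$. Hence $F\approx q_i$ on the $i$-th class, with quadratic polynomials $q_0,q_1,q_2$. Since $\nabla^2\cD F\approx0$, the sum $Q=q_0+q_1+q_2$ is affine up to $O(\tau)$. If $l_i$ is the Euclidean Laplacian of $q_i$, then in particular $l_0+l_1+l_2\approx0$.

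A node $p'$ of the class $i$ has three neighbors of each of the other two classes. They form equilateral triangles with center $p'$ and circumradius $1/\sqrt3$. Therefore
\[
\cD^*\cD F(p')=6F(p')+2\sum_{p''\sim p'}F(p'')\approx6Q(p')+\frac12\sum_{j\ne i}l_j\approx6Q(p')-\frac12\,l_i .
\]
Modulo $\Lambda$ there are six small triangles, and each of them occurs exactly once around every node. So $\cD^*N$ is constant up to $O(\tau)$, and hence so is $\cD^*\cD F$.

Compare the value of $\cD^*\cD F$ at $p$ with its averages over the neighbors of $p$ of each of the other classes. The terms with $Q$ agree, and we find $l_0\approx l_1\approx l_2$. Thus all $l_i\approx0$. Finally, $\Delta F(p)\approx\frac32l_i$, where $i$ is the class of $p$. \qed

\end{document}
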